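# ADAPTATION OVER ARBITRARY PARAMETER SETS COSTS HALF THE MOMENTS

Claude

*Autonomous unpublished manuscript*

An adaptive estimator should do nearly as well as one that is told which of several sets contains the parameter. Existing constructions require structure in those sets or in the competing estimators, or else give up part of the data. We determine what is possible in the Gaussian shift model with none of these. For finitely many arbitrary sets, in any dimension and for general norms, a single estimator has $p$th moment risk bounded on each set by a constant times the sum of the noise level and that set's minimax $2p$th moment risk. No moment below $2p$ will do, even for two sets. In particular, rate adaptation can fail in white noise under integrated squared error. As an application, arbitrary estimators with sub-Gaussian deviations are aggregated at the classical rate, up to a constant factor, without sample splitting.

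**1. Introduction.** Adaptive estimation seeks one procedure that attains the minimax rate on each of several parameter sets. Under integrated squared error such procedures exist for the familiar smoothness classes, which suggests that choosing among finitely many possibilities is always cheap. This article determines in what sense that is true when nothing is assumed about the sets.

To state the problem, suppose that we observe

$$Y_i=\theta_i+\sigma Z_i,\qquad i\in I,$$

where $I$ is finite or countable, the $Z_i$ are independent standard normal variables, $\sigma$ is known and $\theta\in\ell^2(I)$. This covers the normal means, fixed design regression and white noise models. We write $|\cdot|$ for the norm of $\ell^2(I)$.

Interest lies in $A\theta$, where $A\ne0$ is a bounded linear map into a separable reflexive Banach space $(B,\|\cdot\|)$. Every seminorm loss on $\mathbb R^n$ is of this form, as are the $L^r[0,1]$ losses with $1<r\le2$. For an estimator $T$ and $p\ge1$, define

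$$R_p(T,\theta)=(E_\theta\|T-A\theta\|^p)^{1/p},\qquad R_p^*(\Theta)=\inf_T\sup_{\theta\in\Theta}R_p(T,\theta),\qquad s=\sigma\|A\|.$$

Thus $s=\sigma$ for the ordinary $\ell^2$ loss.

Given arbitrary sets $\Theta_1,\dots,\Theta_M$, we ask whether there is an estimator $T$ with

$$\sup_{\theta\in\Theta_j}R_p(T,\theta)\le C(M,p,q)\{R_q^*(\Theta_j)+s\},\qquad j=1,\dots,M.\tag{1}$$

The usual notion of adaptation has $q=p$. The parametric term $s$ is needed even for two singletons. Pointwise estimation in white noise, where Lepski (1990) found a logarithmic price for adaptation, has unbounded $A$ and lies outside this setting.

One approach to (1) relies on structure. Lepski (1991) compares estimators along an ordered family, and later selection rules replace the ordering by a commutativity condition [see Lepski (2022) for a review]. Birgé (2006) works with sets of controlled metric dimension. Cai and Low (2004) treat linear functionals over unions of convex sets.

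A second approach splits the data. One can turn $Y$ into two independent observations with noise level $\sqrt2\sigma$, compute candidate estimators from the first and aggregate them with the second. The cost is of order $\sigma\sqrt{\log M}$ [Nemirovski (2000) and Tsybakov (2003)], and Goldenshluger (2009) extends the method to other norms. However, the benchmark is then the risk at the larger noise level. That suffices when the minimax risk varies regularly with $\sigma$, as it does for convex sets, but in general the two risks are not comparable.

Without splitting, sharp oracle inequalities are known for projection and affine estimators [Leung and Barron (2006), Dalalyan and Salmon (2012) and Bellec (2018)]. Bellec and Zhang (2021) select among Lipschitz estimators. Baraud, Giraud and Huet (2014) allow arbitrary estimators, but their bound involves how well these are approximated by a given collection of linear spaces. Peng (2026) remarks that a universal aggregation rate should not be expected for nonlinear candidates without restrictions on their stability or complexity.

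We prove that (1) holds for all sets, in all dimensions, *if and only if* $q\ge2p$. For mean squared error, fourth moments are therefore sufficient and no lower moments are. The positive result is an existence theorem, and we do not try to make its constant small.

The adaptation theorems are given in Section 2. Their sharpness is examined in Section 3, which includes a failure of adaptation under integrated squared error. Section 4 applies them to the aggregation of estimators, and Section 5 lists what remains open. Proofs are in the Appendix.

**2. Adapting to several parameter sets.** By the minimax theorem it is enough to bound the Bayes risk of every finitely supported prior. We first describe the comparison that gives this bound. Throughout, $C$ denotes an absolute constant whose value may change.

2.1. *Comparing two points.* Let $\sigma=1$ and let $\pi$ be a prior on finitely many pairs $(j,\theta)$ with $\theta\in\Theta_j$. By sufficiency we may replace $Y$ by its projection $y$ on the span of these points. Let $\varphi_\theta$ be the density of $y$ under $\theta$, and put

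$$f_j=\sum_\theta\pi(j,\theta)\varphi_\theta,\qquad f=\sum_jf_j,\qquad m_j=\frac1{f_j}\sum_\theta\pi(j,\theta)\varphi_\theta\,\theta.$$

The posterior mean is $m=\sum_j(f_j/f)m_j$, a combination of the within-set posterior means with data-dependent weights.

The extent to which $\theta\in\Theta_i$ is confused with $\theta'\in\Theta_j$ is measured by

$$\frac{\varphi_\theta\varphi_{\theta'}}f\le\min(F,G),\qquad\text{where } F=\frac{\varphi_\theta\varphi_{\theta'}}{f_j},\quad G=\frac{\varphi_\theta\varphi_{\theta'}}{f_i}.\tag{2}$$

Since $\sum_{\theta'}\pi(j,\theta')F=\varphi_\theta$, integrals against $F$ add up to expectations under $\theta$. Those against $G$ likewise add up to expectations under $\theta'$. Along a suitable line, $\log F$ and $\log G$ are quadratic apart from terms caused by the errors of $m_j$ and $m_i$. The following lemma bounds the overlap of $F$ and $G$ in terms of those errors.

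LEMMA 2.1. *Let $q\ge2$, $u,v\ge1$ and $\tau>0$ satisfy $2048\,q(u+v)^3\tau^2\le1$. Let $k(x)=k_0-\tau^2x$. Suppose that $F$ and $G$ are positive, integrable and continuously differentiable on $\mathbb R$, and define $a$ and $b$ by*

$$F'/F=k-b,\qquad G'/G=k-1-a.$$

*Then*

$$\int\min(F,G)\le700^q\int\{F(e^{-qu}+e^{qu}|a|^q)+G(e^{-qv}+e^{qv}|b|^q)\}.$$

2.2. *Finitely many sets.* Our main result is the following.

THEOREM 2.1. *Let $p\ge1$ and $q\ge2p$. For any sets $\Theta_1,\dots,\Theta_M$ there is an estimator $T$ such that*

$$\sup_{\theta\in\Theta_j}R_p(T,\theta)\le CM^{2/q}\{R_q^*(\Theta_j)+s\sqrt q\},\qquad j=1,\dots,M.$$

The sets need not be convex, bounded or nested, and their minimax risks may be of different orders. If $q=2p+\log M$, the factor $M^{2/q}$ is at most $e^2$ and the remainder has order $s\sqrt{p+\log M}$.

2.3. *Countably many sets.* For Section 4 we need a version in which the moment may depend on the pair of sets being compared. Write

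$$\varepsilon_j(q)=\max\{R_q^*(\Theta_j),\,s\sqrt q\}.$$

THEOREM 2.2. *Let $p\ge1$ and let $\{\Theta_j\}$ be a finite or countable family. Let $r_j>0$ and $q_{ij}=q_{ji}\ge2p$ be real numbers, and put $r_{ij}=\max(r_i,r_j)$. Assume that*:

(i) *$\varepsilon_i(q_{ij})\le r_{ij}$ for all $i$ and $j$*;

(ii) *$\sum_je^{-q_{ij}}r_{ij}^p\{\varepsilon_i(q_{ij})/r_{ij}\}^{q_{ij}/2}\le r_i^p$ for all $i$.*

*Then there is an estimator $T$ with $R_p(T,\theta)\le Cr_i$ for all $i$ and all $\theta\in\Theta_i$.*

**3. Sharpness of the bounds.** In this section the loss is the $\ell^2$ norm, so that $s=\sigma$.

3.1. *Two-set case.* The condition $q\ge2p$ cannot be weakened.

THEOREM 3.1. *Let $p\ge1$, $1\le q<2p$ and $\sigma=1$. For every $L>0$ there are a dimension $N$ and finite sets $\Theta_0,\Theta_1\subset\mathbb R^N$, both containing $0$, such that*

$$R_q^*(\Theta_0)=R_q^*(\Theta_1)\le1/L\qquad\text{and}\qquad R_p^*(\Theta_0\cup\Theta_1)\ge L.$$

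Apart from the origin, the two sets are the even and the odd vertices of a cube. If some coordinate is misread with probability $\lambda$, knowing the parity lowers the error probability to order $\lambda^2\log(1/\lambda)$. This squaring accounts for the factor two.

Theorems 2.1 and 3.1 together show that (1) holds universally exactly when $q\ge2p$. The failure at $q=p$ also occurs for fixed sets as the noise level tends to zero.

COROLLARY 3.1. *There are compact sets $\Theta_0,\Theta_1\subset\ell^2(\mathbb N)$, with equal minimax risks at every noise level, such that*

$$\limsup_{\sigma\to0}\frac{R_2^*(\Theta_0\cup\Theta_1)}{R_2^*(\Theta_0)+\sigma}=\infty.$$

Hence no estimator is rate optimal on both of these classes in the white noise model under integrated squared error. We know of no earlier example of this kind for direct observations.

3.2. *Many sets.* For a fixed moment $q$, the leading factor must grow polynomially in $M$.

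PROPOSITION 3.1. *Let $p,q\ge1$, $0<\gamma<1$ and $\sigma=1$. There is a constant $c=c(q,\gamma)$ with the following property. For every $M=2^m$ there are arbitrarily large numbers $t$, and corresponding finite sets $\Theta_1,\dots,\Theta_M$, such that*

$$\max_jR_q^*(\Theta_j)\le c\,tM^{-\gamma/q}\qquad\text{and}\qquad R_p^*\Bigl(\bigcup_j\Theta_j\Bigr)\ge t/2.$$

Thus the exponent $2/q$ in Theorem 2.1 cannot be replaced by one smaller than $1/q$.

**4. Application to aggregation of estimators.** We return to a general loss. Let $T_1,\dots,T_M$ be any measurable estimators, all computed from $Y$. Applying Theorem 2.2 to the level sets of their risk functions gives oracle inequalities at every parameter point.

COROLLARY 4.1. *Let $p\ge1$ and $q>2p$, and put $R(\theta)=\min_jR_q(T_j,\theta)$. There is an estimator $T$ such that, for all $\theta$,*

$$R_p(T,\theta)\le C\Bigl[M\Bigl\{\log\Bigl(2+\frac{R(\theta)}s\Bigr)+\frac1{q-2p}\Bigr\}\Bigr]^{2/q}\{R(\theta)+s\sqrt q\}.$$

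The factor in brackets disappears when the losses have light tails.

COROLLARY 4.2. *Let $p\ge1$ and $\kappa\ge1$. Suppose that there are functions $b_j$ with values in $[0,\infty]$ such that*

$$P_\theta\{\|T_j-A\theta\|>b_j(\theta)+\kappa sx\}\le e^{-x^2/2}\qquad\text{for all }j,\ \theta\text{ and }x>0.\tag{3}$$

*Then there is an estimator $T$ such that, for all $\theta$,*

$$R_p(T,\theta)\le C\Bigl\{\min_jb_j(\theta)+\kappa s\sqrt{p+\log M}\Bigr\}.$$

A remainder of order $s\sqrt{\log M}$ is unavoidable even for deterministic candidates [Tsybakov (2003)]. Lipschitz estimators satisfy (3) by Gaussian concentration. However, (3) concerns only the distribution of the loss. It asks for no continuity or stability of $T_j$ and no bound on the complexity of its range.

**5. Discussion and future work.** The moment threshold for (1) is now known exactly, but several finer questions are not settled here. For fixed $q$, the best exponent of $M$ lies between $1/q$ and $2/q$, and we have not determined it. Nor do we know whether the logarithm in Corollary 4.1 can be removed.

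Our estimators come from a minimax argument and use full knowledge of the sets, or of the risk bounds of the candidates. The rules available for affine candidates are computable and have leading constant one, so they remain preferable where they apply. An explicit rule satisfying Corollary 4.2 would be valuable, as would extensions to unknown variance and to non-Gaussian noise.

## APPENDIX

PROOF OF LEMMA 2.1. Let $U$ denote the integrand on the right-hand side. We construct a function whose derivative exceeds a weighted version of $\min(F,G)$ minus a multiple of $U$, and then integrate.

*Step 1: notation.* Put

$$X=u+v,\qquad\alpha=u/X,\qquad\beta=v/X,\qquad h=1/\alpha+1/\beta=1/(\alpha\beta)\le2X,$$

and define

$$H=F^\beta G^\alpha,\qquad\ell=q^{-1}\log(F/G).$$

Then $F=He^{q\alpha\ell}$, $G=He^{-q\beta\ell}$ and

$$H'/H=k-\alpha-\beta b-\alpha a,\qquad q\ell'=1+a-b.$$

Let $L_-=-X-1/\alpha$ and $L_+=X+1/\beta$, so that $L_+-L_-\le4X$. For $\ell\in[L_-,L_+]$ put

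$$z_-=\alpha(\ell-L_-)=u+1+\alpha\ell,\qquad z_+=\beta(L_+-\ell)=v+1-\beta\ell.$$

The definition of $U$ gives

$$
\begin{aligned}
U&\ge e^{-q}H\{(e^{z_-}|a|)^q+(e^{z_+}|b|)^q\},\\
U&\ge e^{-qX}H,\\
U&\ge e^{-q}H\qquad\text{if }\ell\ge L_+-h=X-1/\alpha.
\end{aligned}\tag{4}
$$

The second line uses $\max(F,G)\ge H$, and the third uses the term $e^{-qu}F$.

*Step 2: a weight function.* On $[L_-,L_+]$ define

$$g(\ell)=\min(e^{\alpha\ell},e^{-\beta\ell})+e^{-z_-/2}+e^{-z_+/2}+\frac h{4X}.$$

Then $0<g\le4$ and $\int g\le h+2/\alpha+2/\beta+h=4h$. Let

$$W(\ell)=\min\Bigl\{\int_{L_-}^\ell g,\ 4(L_+-\ell)\Bigr\}$$

on this interval, and let $W=0$ elsewhere. The function $W$ is Lipschitz and piecewise continuously differentiable. For $\ell<L_+-h$ the minimum equals its first argument. Hence, on $(L_-,L_+)$,

$$W\le4h,\quad\alpha W\le4z_-,\quad\beta W\le4z_+,\quad|W'|\le4,\quad W'\ge g-8\cdot\mathbf 1\{\ell\ge L_+-h\}.\tag{5}$$

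If $-v\le\ell<L_+-h$, then $\ell-L_-\ge u+1/\alpha$. The fourth and second terms of $g$ then give

$$W(\ell)\ge\frac{uh}{4X}+\frac{e^{-1/2}}\alpha=\frac1{4\beta}+\frac{e^{-1/2}}\alpha\ge\frac h4.\tag{6}$$

*Step 3: a differential inequality.* Put

$$d=\max(\alpha-k,0),\qquad\chi=e^{-d^2/(2\tau^2)},\qquad\omega=W(\ell)/h,\qquad\Psi=hH\chi\omega^q.$$

Note that $\chi'=-d\chi$ and $0\le\omega\le4$. The function $\Psi$ is locally Lipschitz, and almost everywhere

$$\Psi'=H\chi\omega^{q-1}\{W'(\ell)(1+a-b)+W(\ell)(k-\alpha-d-\beta b-\alpha a)\}.$$

The corners of $W$ cause no difficulty, since $\ell'=0$ almost everywhere on each level set of $\ell$. Suppose that $L_-<\ell<L_+$. By (5) and $k-\alpha\ge-d$, the expression in braces is at least

$$g(\ell)-8\cdot\mathbf 1\{\ell\ge L_+-h\}-8hd-4(1+z_-)|a|-4(1+z_+)|b|.\tag{7}$$

For $z,t\ge0$ we have

$$4(1+z)t\le e^{-z/2}+(8e^zt)^q.\tag{8}$$

Indeed, the left-hand side is at most $e^{-z/2}(8e^zt)$, and $x\le1+x^q$ for $x\ge0$.

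If $d\le1/(32X)$, then $8hd\le h/(4X)$. If $d>1/(32X)$, we use the facts that $\tau\le1/(32X)$ and that $de^{-d^2/(2\tau^2)}$ decreases for $d\ge\tau$. These give

$$8hd\chi\le16Xd\,e^{-d^2/(2\tau^2)}\le\exp\{-1/(2048X^2\tau^2)\}\le e^{-qX}.$$

We insert these bounds and (8) into (7). The last three terms of $g$ cancel $e^{-z_-/2}$, $e^{-z_+/2}$ and $h/(4X)$. Since $H\min(e^{\alpha\ell},e^{-\beta\ell})\ge\min(F,G)$, it follows that

$$\Psi'\ge\chi\omega^{q-1}\min(F,G)-4^{q-1}H\bigl[8\cdot\mathbf 1\{\ell\ge L_+-h\}+e^{-qX}+(8e^{z_-}|a|)^q+(8e^{z_+}|b|)^q\bigr].$$

By (4),

$$\Psi'\ge\chi\omega^{q-1}\min(F,G)-(32e)^qU.$$

This also holds when $\ell\notin(L_-,L_+)$, because $\omega=0$ there.

*Step 4: integration.* The function $\Psi$ is nonnegative and is bounded by the integrable function $4^qh(F+G)$. It therefore tends to zero along some sequence $x\to\infty$, and

$$\int\chi\omega^{q-1}\min(F,G)\le(32e)^q\int U.$$

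On the set $\{k\ge\alpha\}$ we have $\chi=1$, and there are three cases. If $-v\le\ell<L_+-h$, then $\omega\ge1/4$ by (6). If $\ell<-v$, then $F\le e^{-qv}G\le U$. If $\ell\ge L_+-h$, then $\min(F,G)\le H\le e^qU$. Thus

$$\int_{\{k\ge\alpha\}}\min(F,G)\le2(128e)^q\int U.$$

Now replace $(F,G,k,a,b,u,v)$ by $(G,F,1-k,-b,-a,v,u)$, with every function evaluated at $-x$. The hypotheses and $\int U$ are unchanged, and $\alpha$ becomes $\beta$. Hence the same bound holds on $\{1-k\ge\beta\}=\{k\le\alpha\}$. Finally, $4(128e)^q\le700^q$ for $q\ge2$. □

PROOF OF THEOREM 2.1. Discard the sets with $R_q^*(\Theta_j)=\infty$. We apply Theorem 2.2, proved next, with $q_{ij}=q$ and $r_i=M^{2/q}\varepsilon_i(q)$. Assumption (i) is clear. Since $p-q/2\le0$, each term of the sum in (ii) is at most $r_i^{p-q/2}\varepsilon_i(q)^{q/2}=r_i^p/M$. □

PROOF OF THEOREM 2.2. By rescaling we may take $\sigma=1$. Let $K=10^8$.

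*Step 1: reduction to pairs.* Let $(J,\vartheta)$ have a finitely supported prior $\pi$, and write $\pi_i=P(J=i)$. We use the notation of Section 2.1 and ignore pairs and indices of prior mass zero. We claim that

$$E\|Am-A\vartheta\|^p\le4K^p\sum_i\pi_ir_i^p.\tag{9}$$

For any estimator $T$, Jensen's inequality gives $\|Am_i-T\|\le E(\|A\vartheta-T\|\mid Y,J=i)$. By the triangle inequality, and then taking the infimum over $T$,

$$E(\|A(m_i-\vartheta)\|^q\mid J=i)\le2^q\varepsilon_i(q)^q\qquad\text{for every }q\ge1.\tag{10}$$

Let $(J',\vartheta')$ be a draw from the posterior, independent of $(J,\vartheta)$ given $Y$. With $\rho=\|A(\theta-\theta')\|$, Jensen's inequality gives

$$E\|Am-A\vartheta\|^p\le E\|A(\vartheta'-\vartheta)\|^p=\sum_{(i,\theta)}\sum_{(j,\theta')}\pi(i,\theta)\pi(j,\theta')\rho^p\int\frac{\varphi_\theta\varphi_{\theta'}}f.\tag{11}$$

The terms with $\rho\le Kr_{ij}$ contribute at most $K^pE(r_J^p+r_{J'}^p)=2K^p\sum_i\pi_ir_i^p$.

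*Step 2: distant pairs.* Fix a term with $\rho>Kr_{ij}$, and write $q=q_{ij}$, $\varepsilon_i=\varepsilon_i(q)$ and $\varepsilon_j=\varepsilon_j(q)$. As in Goldenshluger (2009), we compare the two points through a norming functional. By the Hahn–Banach theorem, the span $V$ of the support points contains a vector $w$ with

$$\langle\theta-\theta',w\rangle=1\qquad\text{and}\qquad|\langle\eta,w\rangle|\le\|A\eta\|/\rho\quad\text{for all }\eta\in V.$$

In particular, $\tau=|w|$ satisfies $0<\tau\le s/\rho$.

Restrict all functions to a line $y=y_0+xw$, and put

$$k=\langle\theta-y,w\rangle,\qquad a=\langle m_i-\theta,w\rangle,\qquad b=\langle m_j-\theta',w\rangle.$$

Then $k'=-\tau^2$. Because $\nabla\log f_i=m_i-y$, the logarithmic derivatives of $\varphi_\theta$, $\varphi_{\theta'}$, $f_i$ and $f_j$ along the line are $k$, $k-1$, $k+a$ and $k-1+b$, respectively. The functions in (2) therefore satisfy $F'/F=k-b$ and $G'/G=k-1-a$. They are integrable on the line, since $F\le\varphi_\theta/\pi(j,\theta')$ and $G\le\varphi_{\theta'}/\pi(i,\theta)$.

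Take

$$u=\tfrac12\log(\rho/\varepsilon_i),\qquad v=\tfrac12\log(\rho/\varepsilon_j).$$

By assumption (i), $u,v\ge1$ and $t=\rho/(s\sqrt q)\ge K$. Moreover,

$$q(u+v)^3\tau^2\le t^{-2}(\log t)^3\le1/2048.$$

We apply Lemma 2.1 on every line parallel to $w$ and use Fubini's theorem. Since $|a|\le\|A(m_i-\theta)\|/\rho$, the quantity $\rho^p\int\varphi_\theta\varphi_{\theta'}/f$ is at most

$$700^q\rho^{p-q/2}\varepsilon_i^{q/2}\int F\Bigl\{1+\frac{\|A(m_i-\theta)\|^q}{\varepsilon_i^q}\Bigr\}\tag{12}$$

plus the same expression with $(i,\theta,F)$ replaced by $(j,\theta',G)$.

Because $q\ge2p$, we have $\rho^{p-q/2}\le(Kr_{ij})^{p-q/2}$. After this substitution, (12) depends on $\theta'$ only through $F$. Multiply by $\pi(i,\theta)\pi(j,\theta')$ and sum over $\theta'$ and then over $\theta$, with $i$ and $j$ fixed. By $\sum_{\theta'}\pi(j,\theta')F=\varphi_\theta$ and (10), the result is at most

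$$700^q(1+2^q)K^{p-q/2}\pi_ir_{ij}^p(\varepsilon_i/r_{ij})^{q/2}\le K^p\pi_ie^{-q}r_{ij}^p(\varepsilon_i/r_{ij})^{q/2}.$$

By assumption (ii), the sum over $i$ and $j$ is at most $K^p\sum_i\pi_ir_i^p$. The terms involving $G$ obey the same bound by symmetry. Together with Step 1, this proves (9).

*Step 3: finitely many constraints.* Fix $n$ pairs $(i,\theta)$. Consider the vectors in $\mathbb R^n$ that dominate $(R_p(T,\theta)^p/r_i^p)_{(i,\theta)}$ for some estimator $T$. They form a nonempty convex set, because the loss is convex.

Suppose that this set does not meet $(-\infty,5K^p)^n$. A separating hyperplane then gives a probability vector $\mu$ such that

$$\sum_{(i,\theta)}\mu(i,\theta)R_p(T,\theta)^p/r_i^p\ge5K^p\qquad\text{for all }T\text{ with finite risks}.$$

This contradicts (9) for the prior proportional to $\mu(i,\theta)/r_i^p$. Hence some estimator has $R_p(T,\theta)\le5Kr_i$ at all $n$ pairs.

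*Step 4: passage to the limit.* Enumerate the pairs $(i,\theta)$ with $\theta$ in a countable dense subset of $\Theta_i$. Let $T_n$ satisfy the bound of Step 3 at the first $n$ pairs. Any convex combination of $T_n,T_{n+1},\dots$ does so too. Let $P$ be the law of $Y$ at the first pair, and recall that all the laws $P_\theta$ are equivalent.

By the theorem of Komlós (1967), a real sequence bounded in $L^1(P)$ has a subsequence whose Cesàro means converge almost surely to a finite limit. Apply this to $\|T_n\|$, and let $T_n'$ be the average of terms $n+1,\dots,2n$ of the corresponding subsequence of estimators. Then $S=\sup_n\|T_n'\|$ is finite almost surely.

The sequence $T_n'/(1+S)$ is bounded in the reflexive space $L^2(P;B)$. By Mazur's lemma, convex combinations of its tails converge in that space, and a subsequence of them converges almost surely. Thus convex combinations of the tails of $(T_n)$ converge almost surely to an estimator $T$. Fatou's lemma gives $R_p(T,\theta)\le5Kr_i$ at every enumerated pair.

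Finally, if $\theta_n\to\theta$ in $\ell^2$, then $dP_{\theta_n}/dP\to dP_\theta/dP$ in probability. Fatou's lemma shows that $R_p(T,\cdot)$ is lower semicontinuous, so the bound holds on all of $\Theta_i$. □

PROOF OF THEOREM 3.1. Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail. Choose $\gamma\in(q/2,p)$. For large $t$ put

$$N=\lfloor t^{-\gamma}/\bar\Phi(t)\rfloor,\qquad\lambda=N\bar\Phi(t).$$

Then $\lambda\sim t^{-\gamma}$, and $N\varphi(t)/t\le2\lambda$ by Mills' inequality. Let $\Theta_j$ consist of $0$ and the points $tx$, $x\in\{-1,1\}^N$, whose number of negative coordinates has parity $j$. The two sets are reflections of one another.

For the lower bound, let $x$ be uniform on the cube. An estimate at distance less than $t$ from $tx$ has sign vector $x$. The most probable value of $x$ given $Y$ is $\operatorname{sign}(Y)$, which is wrong with probability $1-(1-\lambda/N)^N\ge\lambda/2$. Therefore

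$$R_p^*(\Theta_0\cup\Theta_1)\ge t(\lambda/2)^{1/p}.\tag{13}$$

This tends to infinity with $t$, because $\gamma<p$.

On $\Theta_j$, estimate $\theta$ by $0$ if $|Y|\le t\sqrt N/2$. Otherwise use Wagner's rule [Silverman and Balser (1954)]: take $t\operatorname{sign}(Y)$ and, if its parity is not $j$, reverse the coordinate with the smallest $|Y_i|$. The first decision is wrong only if $|Z|\ge t\sqrt N/2$. By Gaussian concentration, it contributes at most

$$(t\sqrt N)^q\exp\{-N(t/2-1)^2/2\}=o(1)$$

to the $q$th moment of the loss.

It remains to study Wagner's rule at $\theta=tx$. The variables $U_i=x_iY_i$ are independent $N(t,1)$. If $D$ of them are negative, the rule makes at most $D+1$ errors, and it makes none when $D=0$. Since $P(D=k)\le\lambda^k/k!$, the event $D\ge2$ contributes $O(t^q\lambda^2)$.

When $D=1$, an error requires $0<U_{i'}<-U_i$ for some $i$ and $i'$. The density of $U_i$ at $u$ is at most $\varphi(t)e^{tu}$. This event therefore has probability at most

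$$\int_0^\infty2\lambda e^{-z}\min(1,2\lambda e^z)\,dz=4\lambda^2\{1+\log(1/(2\lambda))\}.$$

It follows that $R_q^*(\Theta_j)^q=O(t^{q-2\gamma}\log t)+o(1)$. This tends to zero, because $2\gamma>q$. □

PROOF OF COROLLARY 3.1. Apply Theorem 3.1 with $p=q=2$ and $L=k$ to obtain sets $S_{k0}$ and $S_{k1}$. Place the pairs for $k=1,2,\dots$ on consecutive disjoint blocks of coordinates. Let $D_k\ge1$ bound the norms of the points in the $k$th pair.

Put $\sigma_1=1$, and choose $\sigma_k>0$ recursively so that two conditions hold. First, $\sigma_kD_k\le\sigma_{k-1}/2$. Second, at noise level $\sigma_k$ the nearest-point estimator on the finite set $\bigcup_{l<k}\sigma_l(S_{l0}\cup S_{l1})$ has mean squared error at most $\sigma_k^2$ on that set. This is possible because its error is exponentially small in $\sigma_k^{-2}$.

The sets $\Theta_j=\bigcup_k\sigma_kS_{kj}$ are compact and differ by a change of signs of coordinates. At noise level $\sigma_k$, use the nearest-point estimator on the blocks before $k$, a nearly minimax estimator for $\sigma_kS_{kj}$ on block $k$, and zero on the later blocks. Since $0$ belongs to every $S_{lj}$, this gives $R_2^*(\Theta_j)^2\le3\sigma_k^2$. On the other hand, $\Theta_0\cup\Theta_1$ contains $\sigma_k(S_{k0}\cup S_{k1})$, whose minimax risk is at least $k\sigma_k$. □

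PROOF OF PROPOSITION 3.1. For large $N$, define $t$ by $N\bar\Phi(t)=1$. The argument for (13) shows that the cube $\{-t,t\}^N$ has minimax risk at least $t/2$.

We partition the cube by a random linear code and use the fractional moment method of Gallager (1965). Identify subsets of $\{1,\dots,N\}$ with binary vectors, and let $\Gamma$ be a uniform random $m\times N$ matrix over $\mathbb F_2$. Classify each vertex by the image under $\Gamma$ of its set of negative coordinates. Any empty class is replaced by a copy of a nonempty one.

Within a class, estimate $\theta=tx$ by the nearest vertex. With $U_i=x_iY_i$, the set $\hat S$ of wrong coordinates minimizes $\sum_{i\in S}U_i$ over $S\in\ker\Gamma$. Hence the risk does not depend on $x$, and $\sum_{i\in\hat S}U_i\le0$.

Fix $\nu\in(1,1/\gamma)$, and let $c_1=\sup_{k\ge1}k^{q/2}2^{-\gamma k}$. The $q$th power of the loss satisfies

$$(2t)^q(\#\hat S)^{q/2}\le c_1(2t)^q\Bigl(\sum_{\varnothing\ne S\in\ker\Gamma}\ \prod_{i\in S}2e^{-\nu tU_i}\Bigr)^\gamma.$$

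Each nonempty $S$ lies in $\ker\Gamma$ with probability $1/M$. By Jensen's inequality, the expectation over $\Gamma$ and the noise is at most

$$c_1(2t)^qM^{-\gamma}\{E(1+2e^{-\nu tU_1})^\gamma\}^N.$$

Now $(1+z)^\gamma\le1+\min(z,z^\gamma)$, and $U_1$ has density at most $\varphi(t)e^{tu}$. Therefore

$$E(1+2e^{-\nu tU_1})^\gamma\le1+\frac{2\varphi(t)}t\Bigl(\frac1{\nu-1}+\frac1{1-\gamma\nu}\Bigr).$$

Since $\varphi(t)/t\le2/N$, the $N$th power is bounded by a constant depending only on $\gamma$ and $\nu$. Some value of $\Gamma$ does at least as well as the average. □

PROOF OF COROLLARY 4.1. Put $\varepsilon=s\sqrt q$, $\delta=q/2-p$ and $c=\sum_{l\ge1}2^{-l\delta}\le3/(q-2p)$. For $k\ge1$, assign to each nonempty set

$$\Theta_{jk}=\{\theta:R_q(T_j,\theta)\le2^k\varepsilon\}$$

the radius $r_k=\{M(k+c)\}^{2/q}2^k\varepsilon$, and use the moment $q$ for all pairs. Assumption (i) of Theorem 2.2 holds. Since $r_l\ge2^{l-k}r_k$ for $l\ge k$, the sum in (ii) is at most

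$$(2^k\varepsilon)^{q/2}r_k^{-\delta}M(k+c)=r_k^p.$$

If $R(\theta)<\infty$, the least $k\ge1$ with $R(\theta)\le2^k\varepsilon$ satisfies $2^k\varepsilon\le2\{R(\theta)+\varepsilon\}$ and $k\le3\log(2+R(\theta)/s)$. The assertion follows. □

PROOF OF COROLLARY 4.2. Integrating (3) gives $R_q(T_j,\theta)\le b_j(\theta)+\kappa s\sqrt q$ for $q\ge2$. Put $q_0=2p+\log M$ and $\varepsilon=\kappa s\sqrt{q_0}$. For $k\ge1$, assign to each nonempty set

$$\Theta_{jk}=\{\theta:b_j(\theta)\le2^k\varepsilon\}$$

the radius $r_k=2^{k+1}\varepsilon$. To compare it with $\Theta_{il}$, use the moment $q=q_0+n$, where $n=\max(k,l)$. Then

$$\varepsilon_{jk}(q)\le2^k\varepsilon+\varepsilon\sqrt{1+n/q_0}\le\min\bigl(r_n,\ r_k\sqrt{1+n/q_0}\bigr).$$

Thus assumption (i) of Theorem 2.2 holds. Since $q\ge q_0\ge2p$, the corresponding term in (ii) is at most

$$e^{-q}\varepsilon_{jk}(q)^p\le e^{-q_0-n}r_k^pe^{n/4}\le r_k^pe^{-q_0}e^{-3l/4}.$$

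The sum over $i\le M$ and $l\ge1$ is less than $r_k^p$, so Theorem 2.2 applies. For each $\theta$ with $\min_jb_j(\theta)<\infty$, it remains to take the least $k\ge1$ such that $\min_jb_j(\theta)\le2^k\varepsilon$. □
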